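\documentclass{ws-procs975x65}

\begin{document}

\title{Gauge Invariant Zero Point Energy and the Induced Charge in $f(R)$ Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We compute the modulus of the one loop partition function of $f(R)$ gravity
with a Maxwell field on the charged Nariai backgrounds, as a function of the
charge. From it we extract the induced Cosmological Constant and the induced
Electric/Magnetic charge. No mode is frozen and no WKB estimate of the spectrum
is used. The result is gauge invariant and is fixed, finite part included, up
to three local couplings. On these backgrounds it answers Garattini's question
of how an $f(R)$ theory affects the induced charge. It also gives the one loop
shift of the largest charge of a de Sitter black hole.
\end{abstract}

\bodymatter

The Euclidean path integral
\begin{equation}
Z=\int \mathcal{D}[g_{\mu\nu}]\,\mathcal{D}[A_{\mu}]\,e^{-I},\qquad
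I=\frac{1}{16\pi}\int d^{4}x\sqrt{g}\left[-\frac{f(R)}{G}+F_{\mu\nu}F^{\mu\nu}\right]
\label{Z}
\end{equation}
reduces to $e^{-I_{0}}Z_{1}$ when it is expanded to one loop around a solution
of action $I_{0}$. The factor $Z_{1}$ carries the Zero Point Energy (ZPE).
Garattini\cite{Remo,RemoQ} proposed to read this energy as an induced
cosmological constant or as an induced charge. On a spherically symmetric
background he found
\begin{equation}
\frac{\Lambda_{0}}{8\pi G}=-\frac{1}{64\pi^{2}}\sum_{i=1}^{2}m_{i}^{4}(r)
\ln\left(\frac{m_{i}^{2}(r)\sqrt{e}}{4\mu_{0}^{2}}\right),  \label{old}
\end{equation}
with a squared charge proportional to $r^{4}$ times the same expression. In that
calculation the lapse and the shift are frozen and only the
transverse-traceless modes of a slice are kept. Their spectrum is estimated by
WKB in terms of effective masses $m_{i}(r)$. The outcome depends on $r$ and does
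not vanish in flat space, where $m_{i}^{2}=6/r^{2}$. The same masses are used in
the later version based on Gravity's Rainbow\cite{Rainbow}. The method was
extended to $f(R)$ theories for the cosmological constant\cite{CG}, while the
effect of $f$ on the charge was left open\cite{Remo}.

On the covariant side, $Z_{1}$ is known for the neutral Nariai
space\cite{VW,LL}. For its charged version one knows the phase of
$Z_{1}$\cite{CSTY,IS}, the logarithmic divergence\cite{DGLP} and the effect of
the near extremal zero modes\cite{BCST}. To our knowledge $|Z_{1}|$ has not been
computed at nonzero charge, even in Einstein's theory. We obtain it in
Eq.~(\ref{product}), and the induced quantities follow in Eq.~(\ref{main}). The
price of an exact result is that we work on a one parameter family of
solutions, and not on an arbitrary spherical metric.

To describe this family, let $R_{0}>0$ be a root of $Rf'=2f$. With $f'$ and
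$f''$ evaluated there, define
\begin{equation}
G_{e}=\frac{G}{f'},\qquad \Lambda=\frac{R_{0}}{4},\qquad
m^{2}=\frac{1}{3}\left(\frac{f'}{f''}-R_{0}\right).  \label{par}
\end{equation}
We assume $G_{e}>0$ and $m^{2}>0$. For Einstein's theory, the terms attributed
below to the scalaron are simply omitted. At $R=R_{0}$ the field equations are
those of Einstein-Maxwell theory with constants $G_{e}$ and $\Lambda$. The
charged Nariai solution\cite{HR} is a product of two spheres of curvatures
$K_{1}$ and $K_{2}$. We use indices $\alpha,\beta$ on the first sphere and $i,j$
on the second, which has radius $r$ and carries the magnetic charge $Q$:
\begin{equation}
F_{ij}=\frac{Q}{r^{2}}\epsilon_{ij},\qquad K_{1}=\Lambda-B^{2},\qquad
K_{2}=\Lambda+B^{2}=\frac{1}{r^{2}},\qquad B=\frac{\sqrt{G_{e}}\,Q}{r^{2}}.
\end{equation}
It follows that
\begin{equation}
k\equiv\frac{K_{1}}{K_{2}}=\sqrt{1-4G_{e}\Lambda Q^{2}},\quad
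r^{2}=\frac{1+k}{2\Lambda},\quad V=\frac{16\pi^{2}r^{4}}{k},\quad
I_{0}=-\frac{2\pi r^{2}}{G_{e}},
\end{equation}
where $V$ is the four-volume. The value $k=1$ is the degenerate
Schwarzschild-de Sitter black hole, and $k\rightarrow0$ is the ``ultracold''
limit of largest charge.

Since $I$ is stationary, the change $f\rightarrow f-2\delta\Lambda$ shifts
$I_{0}$ by $V\delta\Lambda/8\pi G$, and a change of the charge shifts it by
$V\delta Q^{2}/8\pi r^{4}$. Following Garattini, we call induced the value of
either shift which, taken alone, balances the one loop term $-\ln|Z_{1}|$:
\begin{equation}
\frac{\Lambda_{ind}}{8\pi G}=\frac{\ln|Z_{1}|}{V},\qquad
Q_{ind}^{2}=\frac{r^{4}\Lambda_{ind}}{G}=\frac{k}{2\pi}\ln|Z_{1}|.  \label{def}
\end{equation}
Thus $Q_{ind}^{2}$ is the shift of $Q^{2}$ at fixed total entropy $\ln|Z|$. It
can have either sign, and it does not imply that any flux is created. Because
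the background is a solution, Eq.~(\ref{def}) does not depend on the gauge.

We first separate the dependence on $f$, with the usual passage to the Einstein
frame\cite{RS}. To second order in $R-R_{0}$ the gravitational Lagrangian,
multiplied by $16\pi G_{e}$, is obtained by eliminating an auxiliary field
$\chi$ from
\begin{equation}
-(1+\chi)R+2\Lambda+R_{0}\chi+\frac{f'}{2f''}\chi^{2}.
\end{equation}
The substitution $g_{\mu\nu}\rightarrow g_{\mu\nu}/(1+\chi)$ leaves the Maxwell
term unchanged. Up to a total derivative and to cubic terms, it turns this
expression into $-R+2\Lambda+\frac{3}{2}[(\nabla\chi)^{2}+m^{2}\chi^{2}]$. Both
steps are algebraic in the fields and produce only a constant factor per mode.
Therefore
\begin{equation}
Z_{1}=Z_{1}^{EM}(G_{e},\Lambda)\,\det\left(-\nabla^{2}+m^{2}\right)^{-1/2},
\label{split}
\end{equation}
where the first factor belongs to Einstein-Maxwell theory and the second to the
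scalaron $\chi$. Only $R=R_{0}$ has been used so far.

To compute $Z_{1}^{EM}$ we write the fluctuations as
\begin{equation}
h_{\alpha\beta}=ug_{\alpha\beta}+\sigma_{\alpha\beta},\quad
h_{ij}=vg_{ij}+\tau_{ij},\quad h_{\alpha i}=w_{\alpha i},\quad
c_{\mu}=2\sqrt{G_{e}}\,\delta A_{\mu},
\end{equation}
with $\sigma$ and $\tau$ traceless, and we set $\varphi=dc$. The gauge
transformations are $\delta h_{\mu\nu}=2\nabla_{(\mu}\xi_{\nu)}$ and
$\delta c_{\mu}=\nabla_{\mu}\lambda+2\sqrt{G_{e}}\,\xi^{\nu}F_{\nu\mu}$. To
$32\pi G_{e}$ times the quadratic Lagrangian we add
\begin{equation}
\left(\nabla^{\mu}h_{\mu\nu}-\tfrac{1}{2}\nabla_{\nu}h\right)^{2}
+\left(\nabla^{\mu}c_{\mu}\right)^{2}.  \label{gf}
\end{equation}
The sum was found by Ivo and Sun\cite{IS}, in their Eq.~(3.4). In our variables
it reads
\begin{eqnarray}
&&\tfrac{1}{2}\sigma^{\alpha\beta}(-\nabla^{2}+2K_{1})\sigma_{\alpha\beta}
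+\tfrac{1}{2}\tau^{ij}(-\nabla^{2}+2K_{2})\tau_{ij}
+w^{\alpha i}(-\nabla^{2}+2B^{2})w_{\alpha i}  \nonumber\\
&&-2u(-\nabla^{2}-2K_{1})v+4B^{2}v^{2}
+c^{\mu}(-\nabla^{2}c_{\mu}+R_{\mu\nu}c^{\nu})  \nonumber\\
&&+2B\epsilon^{ij}\left[(u-v)\varphi_{ij}+2\varphi_{\alpha i}w^{\alpha}{}_{j}\right].
\label{L2}
\end{eqnarray}
The ghost operator is triangular. Its diagonal entries are
$-\nabla^{2}g_{\mu\nu}-R_{\mu\nu}$ on $\xi$ and $-\nabla^{2}$ on $\lambda$. We
integrate each normalized mode of $h/\sqrt{G_{e}}$ and $c/\sqrt{G_{e}}$ with
weight $\mu$, and each mode of $\xi/\sqrt{G_{e}}$ and $\lambda/\sqrt{G_{e}}$
with weight $\mu^{2}$, where $\mu$ is a mass scale. Rotating the contours of the
negative modes\cite{GHP} affects only the phase.

Let $Y$ be a normalized product of spherical harmonics with angular momenta
$(\ell_{1},\ell_{2})$ and multiplicity $d=(2\ell_{1}+1)(2\ell_{2}+1)$. We put
\begin{equation}
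x=K_{1}\ell_{1}(\ell_{1}+1),\quad y=K_{2}\ell_{2}(\ell_{2}+1),\quad
\Delta=x+y,\quad P_{n}=\Delta-2K_{n}.
\end{equation}
Each vector index has an even mode, generated by $\nabla_{\alpha}/\sqrt{x}$ or
$\nabla_{i}/\sqrt{y}$, and an odd mode obtained by acting with $\epsilon$. They
exist when the corresponding $\ell$ is at least $1$. Each traceless tensor has
two modes, which exist when $\ell\geq2$. These modes are complete. We call
$c_{1},c_{2}$ the even and odd amplitudes of $c_{\alpha}$, $c_{3},c_{4}$ those
of $c_{i}$, and $w_{ee},w_{eo},w_{oe},w_{oo}$ those of $w_{\alpha i}$.

On a mode of spins $(n_{1},n_{2})$ one has
$-\nabla^{2}=\Delta-n_{1}^{2}K_{1}-n_{2}^{2}K_{2}$. The diagonal entries in
Eq.~(\ref{L2}) are then $P_{1}$ for $\sigma$ and $w$, $P_{2}$ for $\tau$, and
$\Delta$ for $c$. The last line of Eq.~(\ref{L2}) becomes
\begin{equation}
4B\left[\sqrt{y}\,(u-v)c_{4}+\sqrt{x}\,w_{ee}c_{4}+\sqrt{y}\,w_{oo}c_{2}
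+(\sqrt{y}\,c_{1}-\sqrt{x}\,c_{3})w_{eo}\right].  \label{mix}
\end{equation}
There are three coupled blocks. Using $P_{1}-4B^{2}=P_{2}$, the determinant of
the block $(w_{eo},c_{1},c_{3})$ is $\Delta^{2}P_{2}$. That of $(w_{oo},c_{2})$
is
\begin{equation}
D\equiv P_{1}\Delta-4B^{2}y=\Delta^{2}-2U,\qquad U=K_{1}x+K_{2}y.  \label{D}
\end{equation}
For $(u,v,w_{ee},c_{4})$ we have
\begin{equation}
\det\left(
\begin{array}{cccc}
0 & -P_{1} & 0 & 2B\sqrt{y}\\
-P_{1} & 4B^{2} & 0 & -2B\sqrt{y}\\
0 & 0 & P_{1} & 2B\sqrt{x}\\
2B\sqrt{y} & -2B\sqrt{y} & 2B\sqrt{x} & \Delta
\end{array}\right)=-P_{1}P_{2}D.  \label{four}
\end{equation}
Indeed, its expansion is
$-P_{1}[\Delta P_{1}^{2}-4B^{2}(\Delta+y)P_{1}+16B^{4}y]$, and the bracket equals
$(P_{1}-4B^{2})(P_{1}\Delta-4B^{2}y)$.

For $\ell_{1},\ell_{2}\geq2$ we multiply these by the five uncoupled modes
$w_{oe},\sigma,\tau$. The total determinant has modulus
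$P_{1}^{4}P_{2}^{4}\Delta^{2}D^{2}$. The ghost determinant is
$P_{1}^{2}P_{2}^{2}\Delta$, so that each harmonic contributes exactly $D^{-1}$ to
$|Z_{1}^{EM}|$.

The low harmonics have fewer components. For $\ell_{1}=1$ the two modes of
$\sigma$ are missing, and the contribution is $P_{1}/D$. Here $P_{1}=y$ and
$D=y(y+4K_{1}-2K_{2})$. The case $\ell_{2}=1$ is the same with the spheres
exchanged, and $(1,1)$ gives $P_{1}P_{2}/D=1/2$. For $\ell_{1}=0$ and
$\ell_{2}\geq2$ the blocks are $(u,v,c_{4})$, $c_{3}$ and $\tau$. Their
determinants are $-yP_{2}^{2}$, $y$ and $P_{2}^{2}$, and they cancel against the
ghost determinant $yP_{2}^{2}$. For $\ell_{2}=0$ and $\ell_{1}\geq2$ the blocks
$(u,v)$, $(c_{1},c_{2})$ and $\sigma$ give $-P_{1}^{2}$, $x^{2}$ and $P_{1}^{2}$,
which cancel against $xP_{1}^{2}$. With powers of $\mu$ suppressed, the
contribution of one harmonic is therefore:
\begin{equation*}
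\begin{tabular}{|c|c|c|c|}
\hline
 & $\ell_{2}=0$ & $\ell_{2}=1$ & $\ell_{2}\geq2$\\ \hline
$\ell_{1}=0$ & $\ast$ & $\ast$ & $1$\\ \hline
$\ell_{1}=1$ & $\ast$ & $1/2$ & $(y+4K_{1}-2K_{2})^{-1}$\\ \hline
$\ell_{1}\geq2$ & $1$ & $(x+4K_{2}-2K_{1})^{-1}$ & $D^{-1}$\\ \hline
\end{tabular}
\end{equation*}
All these entries are positive, since $D\geq2xy$ for $\ell_{1},\ell_{2}\geq1$.

The starred harmonics contain the symmetries of the background. In $(1,0)$ and
$(0,1)$ the gauge (\ref{gf}) also leaves the conformal Killing vectors
unfixed\cite{IS}. There we remove the terms (\ref{gf}), whose first part equals
$xv^{2}+yu^{2}$, and fix the gauge algebraically. Numerical constants will be
dropped. In $(1,0)$ we have $x=2K_{1}$ and we impose $u=c_{1}=0$, by means of
$\delta u=-\sqrt{x}\,\xi_{e}$ and $\delta c_{1}=\sqrt{x}\,\lambda$. In $(0,1)$ we
have $y=2K_{2}$ and we impose $v=c_{3}=0$ in the same way. The Faddeev-Popov
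determinants are $x$ and $y$. The remaining quadratic forms and their
determinants are
\begin{equation}
\begin{array}{lll}
(1,0): & (4B^{2}-x)v^{2}+xc_{2}^{2}, & -2x(2K_{1}-K_{2}),\\[3pt]
(0,1): & -yu^{2}+yc_{4}^{2}+4B\sqrt{y}\,uc_{4},\quad & -2y(2K_{2}-K_{1}).
\end{array}
\end{equation}
The odd mode of $\xi$ is a rotation, accompanied on the second sphere by a
compensating $\lambda$. It leaves the background invariant, so we divide by the
volume of the rotation group. A rotation of the $n$-th sphere has squared norm
$2V/3K_{n}$, and hence it supplies a factor $\mu^{-2}\sqrt{G_{e}K_{n}/V}$. Each
of the three copies of $(1,0)$ and of $(0,1)$ thus contributes, respectively,
\begin{equation}
\frac{K_{1}}{\mu^{2}}\sqrt{\frac{G_{e}}{V|2K_{1}-K_{2}|}},\qquad
\frac{K_{2}}{\mu^{2}}\sqrt{\frac{G_{e}}{V|2K_{2}-K_{1}|}}.  \label{ones}
\end{equation}

For the harmonic $(0,0)$ we must specify the ensemble. The integral (\ref{Z})
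contains a sum over the integer flux $N$ through the first sphere. Poisson
resummation turns it into a sum over the electric charge, each term being a
Fourier integral over $N$. We fix the electric charge, for the moment to zero.
The integral over $N$ is then an integral over the normalized constant mode
$\psi$ of $\frac{1}{2}\epsilon^{\alpha\beta}\varphi_{\alpha\beta}$, with
$dN\propto d\psi/(K_{1}\sqrt{G_{e}V})$. The quadratic form is
$4K_{1}uv+4B^{2}v^{2}+\psi^{2}$, of determinant $-4K_{1}^{2}$. The constant gauge
transformations have volume proportional to $\mu^{2}\sqrt{V}$. Up to a constant
which depends on the unit of charge, the contribution is
\begin{equation}
\frac{\mu^{2}}{K_{1}}\cdot\frac{1}{K_{1}\sqrt{V}}\cdot\frac{1}{\mu^{2}\sqrt{V}}
\propto\frac{K_{2}}{K_{1}}.  \label{zero}
\end{equation}
Collecting the table and Eqs.~(\ref{split}), (\ref{ones}) and (\ref{zero}), we
arrive at
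\begin{eqnarray}
|Z_{1}| &=&\frac{G_{e}^{3}\,K_{1}^{5}K_{2}^{7}}
{\mu^{12}\left|(2K_{1}-K_{2})(2K_{2}-K_{1})\right|^{3/2}}
\prod_{\ell_{1},\ell_{2}\geq2}\left[\frac{\Delta^{2}-2U}{\mu^{4}}\right]^{-d}
\prod_{\ell_{1},\ell_{2}\geq0}\left[\frac{\Delta+m^{2}}{\mu^{2}}\right]^{-d/2}
\nonumber\\
&&\times\prod_{\ell_{2}\geq2}\left[\frac{y+4K_{1}-2K_{2}}{\mu^{2}}\right]^{-3(2\ell_{2}+1)}
\prod_{\ell_{1}\geq2}\left[\frac{x+4K_{2}-2K_{1}}{\mu^{2}}\right]^{-3(2\ell_{1}+1)}.
\label{product}
\end{eqnarray}

The same formula holds for an electric charge. In that case the saddle has the
same metric and the same action, with an imaginary flux through the first
sphere\cite{HR}. The determinants above are polynomial in $B^{2}$, so they apply
with the two spheres exchanged and $B^{2}=(K_{1}-K_{2})/2$. The table and the
product of the factors (\ref{ones}) are symmetric under this exchange. In the
harmonic $(0,0)$ the mode $\psi$ now mixes with the metric, and the form is
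$4K_{2}uv+4B^{2}u^{2}+\psi^{2}+4B\psi(v-u)$. Its determinant is
$-4(K_{2}+2B^{2})^{2}=-4K_{1}^{2}$, exactly as before. Thus the classical duality
of Hawking and Ross\cite{HR} extends to $|Z_{1}|$, apart from the local terms
discussed below.

We give a meaning to Eq.~(\ref{product}) with the zeta function. Take $r=1$, so
that $K_{1}=k$ and $K_{2}=1$, and put $z=m^{2}r^{2}$. The heat trace of the unit
sphere\cite{Mul} and its part with $\ell\geq2$ are
\begin{eqnarray}
\theta(t) &=&\sum_{\ell\geq0}(2\ell+1)e^{-t\ell(\ell+1)}
=\frac{1}{t}+\frac{1}{3}+\frac{t}{15}+\frac{4t^{2}}{315}+O(t^{3}),  \label{theta}\\
\vartheta(t) &=&\theta(t)-1-3e^{-2t}=\frac{1}{t}-\frac{11}{3}+\frac{91t}{15}+O(t^{2}).
\end{eqnarray}
Since $D=(\Delta+\sqrt{2U})(\Delta-\sqrt{2U})$, the four infinite products are
$\exp[\frac{1}{2}\zeta'(0)+\zeta(0)\ln(\mu r)]$, where
$\Gamma(s)\zeta(s)=\int_{0}^{\infty}t^{s-1}\Theta(t)\,dt$ and
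\begin{eqnarray}
\Theta(t) &=&4\sum_{\ell_{1},\ell_{2}\geq2}d\,e^{-t\Delta}\cosh\left(t\sqrt{2U}\right)
+6e^{(2-4k)t}\vartheta(t)+6e^{(2k-4)t}\vartheta(kt)  \nonumber\\
&&+\,e^{-zt}\theta(t)\theta(kt).  \label{Theta}
\end{eqnarray}
In the double sum, the terms $1$, $t^{2}U$ and $t^{4}U^{2}/6$ of the hyperbolic
cosine are derivatives of products of $\vartheta$. Up to $O(t)$ they give,
respectively,
\begin{equation}
\vartheta(t)\vartheta(kt),\qquad \vartheta(t)+\vartheta(kt),\qquad
\frac{1}{3}\left(k+1+\frac{1}{k}\right).
\end{equation}
To bound the other terms, note that $U\leq\Delta$ and $\Delta\geq6$, so that
$\sqrt{2U}\leq\Delta/\sqrt{3}$. Their sum is then at most a constant times
$t^{3}\vartheta(2t/5)\vartheta(2kt/5)$, which is $O(t/k)$. Adding the rest of
Eq.~(\ref{Theta}), we find
\begin{eqnarray}
k\Theta(t) &=&\frac{5}{t^{2}}-\frac{13(1+k)+3z}{3t}+k\zeta(0)+O(t),  \label{small}\\
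k\zeta(0) &=&\frac{8}{5}(1+k^{2})+\frac{52}{9}k
+\left[\frac{1}{2}\left(z-\frac{1+k}{3}\right)^{2}+\frac{1+k^{2}}{90}\right].
\label{z0}
\end{eqnarray}
The square bracket is the scalaron contribution. At fixed $m^{2}/\Lambda$ the
remainder in Eq.~(\ref{small}) is uniform for $0<k\leq1$, and so is the
exponential decay of $k\Theta$ at large $t$. Continuation of the Mellin
transform to $s=0$ gives the convergent integral
\begin{equation}
\zeta'(0)=\int_{0}^{\infty}\frac{dt}{t}\left[\Theta(t)-\frac{5}{kt^{2}}
+\frac{13(1+k)+3z}{3kt}-\zeta(0)e^{-t}\right].  \label{z1}
\end{equation}

We still have to compare this prescription with the covariant one, which uses
the zeta functions of the full operator (\ref{L2}) and of the ghosts. After an
index is raised with the metric of field space, each $n\times n$ block has the
form $\Delta+\mathcal{V}$. By Eqs.~(\ref{L2}) and (\ref{mix}),
$\mathrm{tr}\,\mathcal{V}^{j}$ is a homogeneous polynomial of degree $j$ in
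$x,y,K_{1},K_{2}$, of degree at most $j/2$ in $x,y$. The same is true of the
blocks used in Eq.~(\ref{Theta}), such as
$\mathcal{V}=\mathrm{diag}(\sqrt{2U},-\sqrt{2U})$. For large $\Delta$ the
binomial series gives
\begin{equation}
\mathrm{tr}(\Delta+\mathcal{V})^{-s}=\Delta^{-s}\left[n-s\ln\det\left(1+\frac{\mathcal{V}}{\Delta}\right)
+s^{2}\sum_{j\geq2}p_{j}(s)\frac{\mathrm{tr}\,\mathcal{V}^{j}}{\Delta^{j}}\right],
\end{equation}
with polynomials $p_{j}$. Once the ghosts are subtracted, the first two terms
agree in the two prescriptions, harmonic by harmonic. The third can contribute
to $\zeta'(0)$ only through poles of the sums over harmonics with $j\leq4$.
These poles are simple. Their residues are coefficients in the small $t$
expansion of products of derivatives of $\vartheta(K_{1}t)$ and
$\vartheta(K_{2}t)$, one factor being replaced by an exponential when $\ell_{1}$
or $\ell_{2}$ is held at $0$ or $1$. Each contribution is therefore a polynomial
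in $K_{1},K_{2}$ divided by $K_{1}K_{2}$, and the polynomial is quadratic on
dimensional grounds. The constant factors dropped earlier multiply coefficients
of the same kind.

Hence the ambiguity in $k\ln|Z_{1}|$ is a quadratic polynomial in $k$. This is
precisely the freedom in the counterterms $R^{2}$, $RF^{2}$ and $(F^{2})^{2}$,
whose integrals are proportional to $(1+k)^{2}/k$, $(1-k^{2})/k$ and
$(1-k)^{2}/k$. From Eqs.~(\ref{def}) and (\ref{product}) we finally obtain
\begin{eqnarray}
Q_{ind}^{2}=\frac{r^{4}\Lambda_{ind}}{G}
&=&\frac{k}{2\pi}\left[\gamma\ln(\mu r)+\frac{1}{2}\zeta'(0)+3\ln\frac{G_{e}}{r^{2}}\right.
\nonumber\\
&&\qquad\left.+\,5\ln k-\frac{3}{2}\ln\big((2-k)\,|2k-1|\big)\right]+\mathcal{P}(k),
\label{main}
\end{eqnarray}
where $\gamma=\zeta(0)-12$ and $\mathcal{P}$ is the quadratic polynomial
containing the three renormalized couplings. Since $z=(1+k)m^{2}/2\Lambda$, the
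product $k\gamma$ is also quadratic in $k$. The dependence on $\mu$ is therefore
removed by the renormalization group equation
$\mu\,d\mathcal{P}/d\mu=-k\gamma/2\pi$, with couplings that do not depend on the
background. Once $Q_{ind}^{2}$ is fixed at three values of the charge,
Eq.~(\ref{main}) predicts it at all the others. The logarithm at $k=1/2$ is due
to the known zero modes at the point where the Nariai and lukewarm solutions
meet\cite{CSTY,IS}. The Gaussian approximation is not valid near that point.

The coefficient $\gamma$ provides an independent check. For Einstein-Maxwell
theory with a cosmological constant, the local heat kernel
calculation\cite{DGLP} gives
\begin{equation}
\gamma^{EM}=\frac{1}{16\pi^{2}}\int d^{4}x\sqrt{g}\left[-\frac{53}{45}E_{4}
+\frac{137}{60}W^{2}-\frac{13}{36}R^{2}\right],
\end{equation}
where $E_{4}$ is the Euler density and $W$ the Weyl tensor. Here
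$E_{4}=8K_{1}K_{2}$ and $3W^{2}=R^{2}=4(K_{1}+K_{2})^{2}$, so that
\begin{equation}
k\gamma^{EM}=\frac{8}{5}(1+k^{2})-\frac{56}{9}k.
\end{equation}
This agrees with Eq.~(\ref{z0}) for every $k$, since $52/9-12=-56/9$. The
expression decreases on $0\leq k\leq1$, and the logarithm in Eq.~(\ref{main})
obeys the sharp bound
\begin{equation}
\frac{4}{5\pi}\geq\frac{k\gamma^{EM}}{2\pi}\geq-\frac{68}{45\pi}.  \label{bound}
\end{equation}
It changes sign at $k=(35-\sqrt{901})/18$. By contrast, the coefficient of
$\ln\mu_{0}$ in Eq.~(\ref{old}) is never negative. By Eq.~(\ref{z0}), any
scalaron raises $k\gamma/2\pi$ by at least $(1+k^{2})/180\pi$.

The relation with a sum of zero point energies is explicit in the ultracold
limit. As $k\rightarrow0$, $k$ times the sum over $\ell_{1}$ becomes an integral
over $x$. Then $k\Theta\rightarrow t^{-1}\sum_{a}e^{-tM_{a}^{2}r^{2}}$, with
$L=\ell(\ell+1)$ and
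\begin{equation}
M_{a}^{2}r^{2}=\left\{
\begin{array}{lll}
L\pm\sqrt{2L},\quad & \ell\geq2,\quad & \text{multiplicity }2(2\ell+1),\\
4, & \ell=1, & \text{multiplicity }6,\\
L+z, & \ell\geq0, & \text{multiplicity }2\ell+1.
\end{array}\right.
\end{equation}
The first two lines can also be read from the perturbation potentials of charged
de Sitter black holes\cite{MM}. The uniform estimates above allow us to take the
limit inside Eq.~(\ref{z1}), and the last three terms in the bracket of
Eq.~(\ref{main}) drop out. With the same regularization we get
\begin{equation}
Q_{ind}^{2}\big|_{k=0}=-2r^{2}\varepsilon,\qquad
\varepsilon=\frac{1}{2}\sum_{a}\int\frac{dp}{2\pi}\sqrt{p^{2}+M_{a}^{2}},
\end{equation}
where $\varepsilon$ is the ZPE per unit length of the cylinder
$\mathbb{R}\times S^{2}$. The loop expansion on $S^{2}\times S^{2}$ is not
uniform as $k\rightarrow0$, but this limit has a direct meaning. The Hamiltonian
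constraint of the static cylinder is
$Q^{2}=r^{2}(1-\Lambda r^{2})/G_{e}-2r^{2}\varepsilon$. Its classical part has a
maximum at $r^{2}=1/2\Lambda$, so to first order $-2r^{2}\varepsilon$ is the
shift of the largest allowed $Q^{2}$.

We can now say how $f$ affects the induced charge. It enters only through the
three numbers (\ref{par}), and $Q_{ind}^{2}$ is the Einstein-Maxwell value at
$(G_{e},\Lambda)$ plus a scalaron term $Q_{f}^{2}$. Put $\phi(t)=t\theta(t)$, so
that the scalaron part of $k\Theta$ is $e^{-zt}\phi(t)\phi(kt)/t^{2}$. The first
three Taylor terms of $\phi(t)\phi(kt)$ contribute to Eq.~(\ref{main}) a
quadratic polynomial in $k$, whose coefficients contain $\ln(\mu/m)$. We absorb
it in $\mathcal{P}$, which amounts to holding fixed the couplings measured below
the scale $m$. What remains is finite and independent of $\mu$:
\begin{equation}
Q_{f}^{2}=\frac{1}{4\pi}\int_{0}^{\infty}\frac{dt}{t^{3}}\,e^{-zt}
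\left[\phi(t)\phi(kt)-1-\frac{1+k}{3}\,t
-\left(\frac{k}{9}+\frac{1+k^{2}}{15}\right)t^{2}\right].  \label{Qf}
\end{equation}
At large $z$ we apply Watson's lemma with Eq.~(\ref{theta}). At small $z$ we use
$\phi(t)\simeq t$ for large $t$. The two limits are
\begin{equation}
Q_{f}^{2}=\left\{
\begin{array}{ll}
\dfrac{(4+3k+4k^{2})\Lambda}{630\pi m^{2}}+O\left(\dfrac{\Lambda^{2}}{m^{4}}\right),
& m^{2}\gg\Lambda,\\[10pt]
\dfrac{1}{4\pi}\left(\dfrac{8k}{9}-\dfrac{1+k^{2}}{15}\right)\ln\dfrac{\Lambda}{m^{2}}+O(1),\quad
& m^{2}\ll\Lambda.
\end{array}\right.
\end{equation}
In particular, the largest electric or magnetic charge is given to one loop by
\begin{equation}
Q_{\max}^{2}=\frac{f'(R_{0})}{GR_{0}}+\frac{2}{5\pi}\ln\frac{\mu_{0}^{2}}{R_{0}}
+Q_{f}^{2}\big|_{k=0},
\end{equation}
where $\mathcal{P}(0)$ and the Einstein-Maxwell constant have been absorbed in a
scale $\mu_{0}$. At fixed couplings, a heavy scalaron raises the largest charge
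and a light one lowers it.

The factorization (\ref{split}) holds on any solution with $R=R_{0}$, so the
same three numbers control the effect of $f$ on the other
Reissner-Nordstr\"{o}m-de Sitter black holes as well. The evaluation of the
determinants, however, relies on the homogeneity of the background. We have not
obtained the analogue of Eq.~(\ref{main}) when the radius of the sphere varies,
as it does for the lukewarm solutions, and that case remains open.

\end{document}
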